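# Quantum cohomology of Fano projective bundles over $\mathbb P^n$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The small quantum cohomology of a Fano manifold deforms its cohomology ring by counts of rational curves. Presentations are known for flag varieties and toric varieties, and projective bundles over $\mathbb P^n$ are a natural next class. Qin and Ruan [QR] proved Batyrev's formula for sums of line bundles under numerical restrictions. They also considered ample bundles $E$ of rank $r$ with $c_1(E)\le n$, or with $E(-1)$ nef and $c_1(E)\le n+r$. For these, their Theorem B gives the shape of the two quantum relations and, if $c_1(E)<2r$, one coefficient. The other coefficients were left undetermined.

The split Fano case was settled by Givental [Gi]; see [Br] for other bases. Non-split bundles were studied in [AM] and [St]. Fan [Fa] proved that the Gromov–Witten invariants of a projective bundle depend only on the base, the rank and the Chern classes. Iritani and Koto [IK] expressed its $J$-function through a twisted $J$-function of the base, for which no general closed formula is available [IK, Remark 1.4]. In this paper we find both relations in closed form for **every** Fano projective bundle over $\mathbb P^n$ with $n$ large.

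Let $V$ have rank $r\ge2$ on $\mathbb P^n$, $n\ge2$, and put $c_1=c_1(V)$. Let $h$ and $\xi$ be the hyperplane and tautological classes on the bundle $\mathbb P(V)$ of quotients. We weight a curve class $\beta$ by $q_1^{\xi\cdot\beta}q_2^{h\cdot\beta}$, so $\deg q_1=r$ and $\deg q_2=n+1-c_1$. The bundle of [QR] is $E=V(1)$.

Put $\mathcal Q=T_{\mathbb P^n}(-1)$. Call $V$ *standard* if $c_1\le n$ and
$$c(V)=c(V_0)\,\frac{\prod_i(1+a_ih)}{\prod_j(1-b_jh)}\tag{1.1}$$
with positive integers $a_i,b_j$, where $V_0$ is $0$, $\Omega(2)$ or $\Lambda^2\mathcal Q$. We speak of *type* $0$, $+$ or $-$ respectively. In types $\pm$ we have $c_1(V_0)=n-1$, so $\sum a_i+\sum b_j\le1$. Put
$$\Gamma=q_2\prod_i(\xi-a_ih)^{a_i}\prod_j(\xi+b_jh)^{b_j},\qquad \Pi=\frac{\prod_i(1-a_ih/\xi)}{\prod_j(1+b_jh/\xi)}.$$
In type $0$ let
$$F=h^{n+1}-\Gamma,\qquad S=\xi^r\,\Pi.\tag{1.2}$$
In type $\pm$ put $y=h(\pm\xi-h)+(\pm1)^{n-1}\Gamma$, define $H_k$ by $\sum H_kt^k=(1\mp\xi t+yt^2)^{-1}$, and let
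$$F=hH_n-yH_{n-1},\qquad S=\xi^r\,\Pi\cdot\bigl(H_n/(\pm\xi)^n\bigr)^{\pm1}.\tag{1.3}$$
Finally let $\kappa=0$, unless $c_1=n$ and there are no $a_i$. In that case let $\kappa$ be $\prod b_j!$, $1$ or $(1-(-1)^n)/2$ in type $0$, $+$ or $-$ respectively. The presentation we shall obtain is
$$QH^*(\mathbb P(V);\mathbb Q)=\mathbb Q[h,\xi,q_2]\big/\bigl(F(h+\kappa q_2,\xi,q_2)\bigr),\qquad q_1=S(h+\kappa q_2,\xi,q_2).\tag{1.4}$$
The denominator of $S$ is not a zero divisor in this ring, so the second relation is unambiguous.

**Theorem A.** *There is an $n_0$ with the following property. Let $n\ge n_0$ and let $\mathbb P(V)$ be Fano. Twist $V$ so that $n+1-r\le c_1\le n$. Then $V$ is standard and (1.4) holds. The same is true of every nef $V$ with $c_1\le n$.*

**Theorem B.** *Let $n\ge2$ be arbitrary.*

(i) *The presentation (1.4) holds for every standard $V$.*

(ii) *If $V$ is nef on every line, and $2c_1\le n$ or $c_1+r\le n$, then $V$ is standard of type $0$.*

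Thus for $n\ge n_0$ both relations in Theorem B of [QR] are determined throughout its range, and for Fano bundles outside that range as well. For small rank one recovers Batyrev's formula without assuming that $V$ splits.

**Corollary C.** *In Theorem A, suppose that $r\le n-2$. Then the Chern roots $a_1,\dots,a_r$ of $V$ are nonnegative integers, and the quantum relations are*
$$h^{n+1}=q_2\prod(\xi-a_ih)^{a_i},\qquad\prod(\xi-a_ih)=q_1.$$

We do not compute $n_0$. Some bound is necessary, since Theorem A fails for $n=4$ (Section 6). We classify Chern classes, not isomorphism classes of bundles.

Theorem B(i) is an application of known mirror theorems. The main work is to show that Fano bundles are standard. For $c_1<n$, the list (1.1) matches a conjecture of Anghel, Coandă and Manolache on globally generated bundles [ACM]. Fano bundles of rank two were classified in [APW].

Our argument has two ingredients. The first is that restriction to lines produces a bundle of rank $c_1$ on the Grassmannian. The vanishing of its higher Chern classes forces $V$ to be standard, once the class of $V$ in $K$-theory is written with few line bundles. The second is total positivity, which supplies such an expression. That part is a finite, arithmetic counterpart of Edrei's theorem [Ed]. It uses the Hankel determinant method of Borel and Pólya and Schoenberg's counting of sign changes.

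Section 2 treats lines and proves Theorem B(ii). Section 3 proves Theorem B(i). Section 4 develops the positivity, Section 5 proves Theorem A, and Section 6 contains Corollary C and examples.

## 2. Restriction to lines

In this section $V$ is nef on every line and $c_1\le n$. Fix an expression $[V]=\sum m_j[\mathcal O(j)]$ with $m_j\in\mathbb Z$. Call $j$ *wrong* if $jm_j<0$. If no $j$ is wrong, then $V$ is standard of type $0$. Note that, up to trivial summands,
$$[\Omega(2)]=(n+1)[\mathcal O(1)]-[\mathcal O(2)],\qquad[\Lambda^2\mathcal Q]=[\mathcal O(-2)]-(n+1)[\mathcal O(-1)].$$

Let $\alpha,\beta$ be the Chern roots of the dual tautological bundle on the Grassmannian $\mathbb G$ of lines. For $j\ne0$, let $W_j$ consist of the $|j|$ forms $w=k\alpha+l\beta$ with $k+l=j-1$, where $k,l\ge0$ if $j>0$ and $k,l<0$ if $j<0$. Put $N_w=\operatorname{sgn}(j)m_j$ for $w\in W_j$, and
$$W=\{w:N_w\neq0\},\qquad T(\lambda)=\prod_{w\in W}(\lambda+w)^{N_w},\qquad I=(\alpha^{n+1},\beta^{n+1}).$$

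**Lemma 2.1.** *Expand $T$ at $\lambda=\infty$. The coefficient of each negative power of $\lambda$, multiplied by $\alpha-\beta$, lies in $I$.*

*Proof.* The spaces $H^0(\ell,V(-1))$ form a bundle of rank $c_1$ on $\mathbb G$, and $H^1(\ell,V(-1))=0$. The derived direct image of $\mathcal O(j-1)$ has Chern roots $W_j$, counted with the sign of $j$. So the Chern polynomial of this bundle is $T$, and the coefficients in question vanish in $H^*(\mathbb G)$. The relations of $H^*(\mathbb G)$ are generated by $(\alpha^i-\beta^i)/(\alpha-\beta)$ for $i=n+1,n+2$. ∎

*Proof of Theorem B(ii).* Put $c(t)=\prod(1+jt)^{m_j}$. By telescoping,
$$T(\lambda+\alpha)/T(\lambda+\beta)=c(\alpha/\lambda)/c(\beta/\lambda).\tag{2.2}$$
Let $T_0$ be the polynomial part of $T$, and put $P(\alpha,\beta)=T_0(1+\beta)$, which has degree at most $c_1$. Clear denominators in (2.2). Each coefficient of $T-T_0$ is then multiplied by an antisymmetric series, so Lemma 2.1 gives
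$$c(\alpha)P(\alpha,\beta)\equiv c(\beta)P(\beta,\alpha)\pmod I.$$
If $c_1+r\le n$, let $A$ be the Chern polynomial of $V$ and $B=1$. If $2c_1\le n$, let $A=P(0,t)$ and $B=P(t,0)$. In both cases $c\equiv A/B$ modulo $t^{n+1}$, and
$$A(\alpha)B(\beta)P(\alpha,\beta)=A(\beta)B(\alpha)P(\beta,\alpha)$$
holds exactly, because both sides have degree at most $n$ in each variable.

Thus (2.2) holds for $T_0$ and $A/B=\prod(1+\mu t)^{m'_\mu}$. For general $\alpha,\beta$, the divisor of its left side has degree zero on every coset of $(\alpha-\beta)\mathbb Z$. If $\mu\notin\mathbb Z$, the point $-\mu\alpha$ is alone in its coset on the right side. So all $\mu$ are integers. The function $T'$ formed from the $m'_\mu$ satisfies the same equation as $T_0$. Hence $T'/T_0$ is periodic and equals $1$. So $T'$ is a polynomial and no index is wrong. ∎

Write $T=T^+/T^-$ in lowest terms, and call $w$ positive or negative according to the sign of $N_w$.

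**Lemma 2.3.** *Suppose that $\deg T^-\le2n-c_1-2$, and let $w=k\alpha+l\beta$ be negative. Then the positive forms with the same $k$, or those with the same $l$, have total multiplicity at least $n+1$.*

*Proof.* Multiply $T$ by $T^-/(\lambda+w)$. Lemma 2.1 shows that $(\alpha-\beta)T^+(-w)\in I$. This is a nonzero product of at most $2n-1$ real linear forms, and its coefficients at $\alpha^{n-1}$ and $\alpha^n$ vanish. By Rolle's theorem, a real-rooted polynomial with two consecutive zero coefficients has all its nonzero coefficients on one side of them. So the product is divisible by $\alpha^{n+1}$ or by $\beta^{n+1}$. ∎

**Proposition 2.4.** *Let $\nu$ be the number of $j\ne0$ with $m_j\neq0$. If $n\ge4$, $|W|<n$ and $\nu\le n/2$, then $V$ is standard.*

*Proof.* Write $\hat T=(\alpha-\beta)T=P+\mathcal E$, where $P$ is the polynomial part. Put $Y=\prod_{w\in W}(\lambda+w)$, $\partial_1=\partial_\lambda$, $\partial_2=\alpha\partial_\alpha$, and
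$$g_i=(\alpha-\beta)Y\hat T\,\partial_i(P/\hat T)=-(\alpha-\beta)Y\hat T\,\partial_i(\mathcal E/\hat T).$$
The first expression shows that $g_i$ is a homogeneous polynomial of degree at most $c_1+|W|+2\le2n+1$. The second shows that $g_i\in I$. Both statements also hold for $g_1/(\alpha-\beta)$.

In these degrees an element $g\in I$ is uniquely $g'+g''$ with $\alpha^{n+1}\mid g'$ and $\beta^{n+1}\mid g''$. On the plane $\beta=1$ we obtain $d(P/\hat T)=\omega'+\omega''$, where
$$\omega'=\frac{g_1'\,d\lambda+g_2'\,d\alpha/\alpha}{(\alpha-\beta)Y\hat T}.$$

We claim that $\omega'$ is closed. For $w=k\alpha+l\beta\in W$, the polynomial $g_2-k\alpha g_1$ vanishes at $\lambda=-w$. By uniqueness, so does $g_2'-k\alpha g_1'$. The closedness of $d(P/\hat T)$ reads
$$(\alpha-\beta)\Bigl(\partial_1g_2-\partial_2g_1-\sum_w(N_w+1)\frac{g_2-k\alpha g_1}{\lambda+w}\Bigr)+2\alpha g_1=0.$$
By uniqueness again, this holds for the $g_i'$, which proves the claim.

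The components of $\omega'$ are $O(\lambda^{-n})$ and $O(\lambda^{1-n})$ at infinity. Its residues along the lines $\lambda=-w$ are constant, hence rational numbers. For negative $w$ it is regular at general points of that line and restricts to zero on it. Therefore, for negative $w$,
$$\tau_w=-\operatorname{Re}\int_{\lambda=\infty}^{\lambda=-w}\omega'\qquad(\operatorname{Im}\alpha>0)$$
depends neither on the path nor on $\alpha$. Let $w^*$ be $w$ with $k,l$ exchanged. The function $P/\hat T$ is symmetric in $\alpha,\beta$, equals $1$ at infinity, and vanishes at $-w$. Using complex conjugation to return to the upper half plane, we get
$$\tau_w+\tau_{w^*}=1.\tag{2.5}$$

Put $M_l=\sum_kN_{k\alpha+l\beta}$. Then $\sum M_l=c_1$, and $M_l=\sum_{j>l}m_j$ for $l\ge0$. Call $l$ *heavy* if $M_l\ge n+2-\nu$. We evaluate $\tau_w$ in two limits.

First let $\alpha=\sqrt{-1}\,s$ with $s\to0^+$. From $-w$, move $s/2$ to the right and then vertically to infinity. On this path the integrand is
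$$O\bigl(s^{n+1}\max(s,|\lambda+l|)^{-M_l-\nu}\bigr)$$
for $|\lambda+l|\le1$, and $O(s^{n+1}|\lambda+l|^{-2})$ beyond. Hence $\tau_w=0$ unless $l$ is heavy.

Next let $j$ be wrong and let $\alpha\to1$. Near $(\lambda,\alpha)=(1-j,1)$, the integrand is a holomorphic function times
$$(\alpha-1)^{-1}\prod_{w\in W_j}(\lambda+w)^{|m_j|-1}.$$
Integrate between two of the points $-w$, $w\in W_j$, which are $O(|\alpha-1|)$ apart. We find that $\tau_w$ is an affine function of $l$ on $W_j$, and is constant if $|m_j|\ge2$.

Together with (2.5), this proves the following. *If $j>0$ is wrong, then all of $0,\dots,j-1$ are heavy, with at most one exception; an exception requires $m_j=-1$ and $j\ge2$.*

Suppose that some positive index is wrong, and let $j$ be the largest. Then $M_l\ge0$ for $l\ge j$. If $0\le l<j$ is not heavy, then $m_{l+1}\ge-1$ and so $M_l\ge-1$. Thus $\sum_{l\ge0}M_l\ge t(n+2-\nu)-1$, where $t\ge1$ is the number of heavy $l\ge0$.

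The substitution $m_j\mapsto-m_{-j}$ replaces $T(\lambda)$ by $\pm T(\alpha+\beta-\lambda)$ and preserves Lemma 2.1. So the same analysis applies to negative indices. Since $\sum M_l\le n$, wrong indices occur on one side only, which we may take to be the positive side, and $t=1$. Hence $j\le2$. If $m_1<0$, then $0$ is heavy and $M_1>M_0$, contradicting $t=1$. So $2$ is the only wrong index, and $m_2=-1$.

Now Lemma 2.3 gives $m_1+\sum_{j\ge3}m_j\ge n+1$. Since $\sum jm_j\le n$, we get $m_j=0$ for $j\ge3$ and $m_1\ge n+1$. So $V$ has type $+$. The other side gives type $-$. ∎

## 3. Calculation of the quantum relations

For $V\in K(\mathbb P^n)$ of rank $r$, let $J_V(\lambda)=\sum q_2^dJ_{V,d}$ be the small $J$-function of $\mathbb P^n$ twisted by $V^\vee$ and the inverse equivariant Euler class. It depends only on $c(V)$. Put
$$e_V(\lambda)=\sum_i(-1)^ic_i(V)\lambda^{r-i},\qquad\theta=h+zq_2\partial_{q_2},\qquad(\mathcal S_Vf)(\lambda)=e_V(\lambda)f(\lambda-z).$$
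We use three known results.

**(a)** [IK, Theorem 1.1 and Sections 1.3 and 2; Ir]. Let $V$ be globally generated. Then $J_V$ is polynomial in $\lambda$. The tangent space of Givental's cone at $J_V$, which is the free $\mathbb Q[\lambda,z][[q_2]]$-module on $J_V,\theta J_V,\dots,\theta^nJ_V$, is stable under $\mathcal S_V$. The series
$$\hat J=\sum_{k\ge0}\frac{q_1^k\,J_V(\xi+kz)}{\prod_{c=1}^ke_V(\xi+cz)}$$
lies on the cone of $\mathbb P(V)$, in the usual normalization. This transform turns $\lambda$ into $\xi+zq_1\partial_{q_1}$ and $\mathcal S_V$ into $q_1$.

**(b)** [CG; CCIT]. Multiplying $J_{V,d}$ by $\prod_{c=0}^{ad-1}(\lambda-ah-cz)$ gives a point on the cone for $V+\mathcal O(a)$. Multiplying it by $\prod_{c=1}^{bd}(\lambda+bh+cz)$ gives a point on the cone for $V-\mathcal O(-b)$. This is the quantum Lefschetz theorem, applied to a theory which is already twisted; the cited proofs are unchanged.

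**(c)** [CG, quantum Serre duality]. Suppose that $[V']+[V^\vee]$ is trivial. Then the cone for $V'$ at $(-\lambda,(-1)^{c_1}q_2)$ is $e_V(\lambda)^{-1}$ times the cone for $V$ at $(\lambda,q_2)$.

The *symbol* of an operator in $\lambda,\theta,\mathcal S_V,q_2,z$ is obtained by substituting $\xi,h,q_1,q_2,0$. If $V$ is globally generated and $c_1\le n$, homogeneity gives $\hat J=1+O(z^{-2})$. So $\hat J$ is the small $J$-function of $\mathbb P(V)$. By [Gi], the symbol of any operator annihilating $J_V$ is then a relation in $QH^*(\mathbb P(V))$.

**Lemma 3.1.** *If $V$ is standard, then $J_V$ is annihilated by operators whose symbols are the two relations in (1.4), with denominators cleared.*

*Proof.* Changing the rank multiplies $\mathcal S_V$ by a power of $\lambda$, so we may choose the rank freely. We first treat $V=V_0$.

For a trivial bundle, use $\theta^{n+1}-q_2$ and $\mathcal S_V-\lambda^r$.

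For $V=\Omega(2)$, (a) gives homogeneous operators $\mathcal P$ and $\mathcal S_V-\mathcal R$ annihilating $J_V$. Here $\mathcal P$ is monic of order $n+1$ in $\theta$, $\mathcal R$ has order at most $n$, and neither contains $\mathcal S_V$. Now $\mathbb P(V)$ is the flag variety $Fl(1,2;n+1)$. Its presentation [AS, CF] says that
$$t^{n+1}\equiv q_1(t-h)\pmod{t^2-\xi t+y},\qquad y=h(\xi-h)+q_2.$$
Equivalently, $q_1=H_n$ and $hH_n=yH_{n-1}$. So the symbols of $\mathcal P$ and $\mathcal R$ are $F$ and $H_n$.

For $V'=\Lambda^2\mathcal Q$, apply (c) with $V=\Omega(2)$. By (a), $J_V(\lambda-z)=e_V^{-1}\mathcal S_VJ_V$ lies in a tangent space of the cone described in (c). It is $1+O(z^{-2})$ because $\deg q_2=2$. Hence
$$J_{V'}(\lambda,q_2)=J_V(-\lambda-z,(-1)^{n-1}q_2).$$
Substituting in $\mathcal P$ gives the first operator. The second comes from
$$\mathcal R(-\lambda,\theta,(-1)^{n-1}q_2)\,\mathcal S_{V'}J_{V'}=e_{V'}(\lambda)e_V(-\lambda)J_{V'}=(-1)^n\lambda^{n+\operatorname{rk}V'}J_{V'}.$$

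Now let $\Phi$ be one of the modifications in (b), and let $\mathcal S$ and $\mathcal S'$ be the shift operators before and after it. The map $\Phi$ commutes with $\lambda$ and $\theta$. In the two cases,
$$\Phi q_2=q_2\prod_{c=0}^{a-1}(\lambda-a\theta-cz)\,\Phi,\qquad\mathcal S'\Phi=(\lambda-a\theta)\Phi\mathcal S,$$
$$\Phi q_2=q_2\prod_{c=1}^{b}(\lambda+b\theta+cz)\,\Phi,\qquad(\lambda+b\theta)\mathcal S'\Phi=\Phi\mathcal S.$$
Applying these modifications in turn replaces $q_2$ by $\Gamma$ in the symbols and introduces the factor $\Pi$.

By homogeneity, the resulting series is $1+\kappa q_2/z+O(z^{-2})$ for some constant $\kappa$, which vanishes unless $c_1=n$. So it equals $e^{\kappa q_2/z}J_V$, and $h$ must be replaced by $h+\kappa q_2$.

It remains to evaluate $\kappa$, by setting $\lambda=h=0$ in the coefficient of $q_2$. We get $0$ if some $a_i$ occurs, and $\prod b_j!$ otherwise in type $0$. In the remaining case, $\kappa$ is the coefficient of $z^{-2}$ in $J_{V_0,1}$. By definition this is the top Chern number of the bundle $H^1(\ell,V_0^\vee(-x))$ on the $\mathbb P^{n-1}$ of lines through a point $x$. That bundle has Chern polynomial $1/(1-t)$ in type $+$ and $(1+t)^n/(1+2t)$ in type $-$. The coefficients of $t^{n-1}$ are $1$ and $(1-(-1)^n)/2$. ∎

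*Proof of Theorem B(i).* The class (1.1) is the Chern class of a globally generated bundle: take the sum of $V_0$, the $\mathcal O(a_i)$, and the duals of the kernels of evaluation for the $\mathcal O(b_j)$. Add trivial summands, or divide by general sections, to reach rank $r$. Division is possible because $c_i(V)=0$ for $i>r$. By [Fa], we may replace $V$ by this bundle. Lemma 3.1 then shows that both relations hold.

The first relation deforms $h^{n+1}=0$. Lines in the fibres show that the other classical relation deforms to $q_1=e_V(\xi)+q_2(\cdots)$. For degree reasons the right side does not contain $q_1$. By [ST, Theorem 2.2] these two relations generate all relations. Eliminating $q_1$ gives the ring in (1.4).

This ring is free over $\mathbb Q[\xi,q_2]$. Every denominator used above reduces modulo $(h,q_2)$ to $\pm$ a power of $\xi$. So it has nonzero norm and is not a zero divisor. ∎

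## 4. Positivity of the Chern classes

From now on we assume that there is a rational $\delta\in[0,1)$ such that
$$c_1\le n,\qquad\xi+\delta h\text{ is nef},\qquad c_1+r\delta\le n+1.\tag{4.1}$$
In the Fano case of Theorem A, take $\delta$ slightly less than $(n+1-c_1)/r$. In the nef case take $\delta=0$. Since $\delta<1$, $V$ is nef on lines.

Let $\mu_1,\dots,\mu_r\in\mathbb C$ be the Chern roots of $V$. Put
$$u(t)=\sum u_it^i=\prod_i\bigl(1+(\mu_i+\delta)t\bigr),\qquad\langle\psi\rangle=\sum_i\bigl(\psi(\mu_i)-\psi(0)\bigr)\quad(\deg\psi\le n).$$
Then $u_1\le n+1$. Since line bundles generate $K(\mathbb P^n)$, the number $\langle\psi\rangle$ is an integer whenever $\psi$ is integer-valued. Below, $n$ is large, and $C$ and $\eta$ denote large and small positive constants independent of $n$.

The next lemma uses the Hard Lefschetz argument of [BG]. Its link with total positivity of Toeplitz matrices appears in [MMSW].

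**Lemma 4.2.** *The matrices of multiplication by $u(t)$ and by $1/u(-t)$ on $\mathbb R[t]/(t^{n+1})$ are products of elementary matrices $1+sE_{i+1,i}$ with $s\ge0$.*

*Proof.* Pull back by an endomorphism of $\mathbb P^n$ to make the twist integral, and add trivial summands. This reduces us to a nef bundle of rank $r>n$. Twist it by a real $x>0$, and let $s_i$ be the coefficients of the resulting series $1/u(-t)$.

Let $1\le k\le N+1\le n+1$. Hard Lefschetz in degree $2k-2$ on the projective bundle over $\mathbb P^N$ gives $\det(s_{N-i-j})_{0\le i,j<k}\ne0$. So the minors of $(s_{i-j})$ with consecutive rows and initial columns do not vanish. As $x\to\infty$ they have the signs of those for $(1-t)^{-r}$, which are positive.

By Cryer's criterion the triangular matrix $(s_{i-j})$ is totally nonnegative, and it remains so as $x\to0$. The Loewner–Whitney theorem gives the factorization; see [Pi] for both results. Inverting and conjugating by signs gives the other factorization. ∎

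Consequently these matrices have nonnegative minors and do not increase the number of sign changes of a sequence. For $u(\rho t)$ the parameters $s$ add up to $n\rho u_1$. Hence
$$\text{every exterior power of the matrix of }u(\rho t)^{\pm1}\text{ has norm at most }e^{n\rho u_1}.\tag{4.3}$$
We also use Chebyshev's bound for monic polynomials, in the following form.

$(*)$ Given $y_1,\dots,y_d\in\mathbb C$, a centre, and $s>0$, some circle about that centre with radius in $[s/2,s]$ satisfies $\prod|t-y_i|\ge(s/8)^d$ at all its points.

**Lemma 4.4.** *For each $R\ge C$ there are points $z_1,\dots,z_\ell$ with $\ell\le Cn/R$, and a complex measure $\sigma$ on $|x|\le R$ of total variation at most $Cn$, such that*
$$\langle\psi\rangle=\sum\pm\psi(z_i)+\int\psi\,d\sigma\qquad(\deg\psi\le n).$$

*Proof.* Let $\rho\le1/10$ and $k=\lfloor(n+1)\rho\rfloor$. By (4.3), the $(k+1)$-st singular value of the matrix of $u(\rho t)$ is at most $e^n$. So there are polynomials $A,B$ with
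$$A\equiv u(\rho t)B\bmod t^{n+1},\qquad\deg A\le n,\quad\deg B\le k,\qquad\|B\|_2=1,\quad\|A\|_2\le2e^n.$$
After a small perturbation, $B(0)\ne0$. Choose $A^*,B^*$ in the same way for $1/u(\rho t)$.

The polynomial $AA^*-BB^*$ is divisible by $t^{n+1}$ and is bounded by $e^{3n}$ on the unit circle. So it is bounded by $e^{-2n}$ on $|t|\le s=e^{-5}$. The Mahler measure of $BB^*$ is at least $4^{-k}$. By $(*)$,
$$|BB^*|\ge(s/16)^{2k}>e^{-2n}$$
on some circle with radius in $[s/2,s]$. By Rouché's theorem, $A$ has at most $2k$ zeros in $|t|<s/2$.

Thus $u\equiv\prod(1+x_it)^{\pm1}$ modulo $t^{n+1}$, with at most $2n$ factors, and at most $3k$ of the $|x_i|$ exceed $2/(s\rho)$. Comparing power sums gives
$$\langle\psi\rangle=\sum\pm\bigl(\psi(x_i-\delta)-\psi(-\delta)\bigr)+r\bigl(\psi(-\delta)-\psi(0)\bigr).$$
Choose $\rho$ with $2/(s\rho)=R-1$. The last term is covered by Cauchy's formula, since $r\delta\le n+1$. ∎

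In particular $|\langle\psi\rangle|\le Cn\max_{|x|\le Cn}|\psi|$.

**Lemma 4.5.** *Let $n/2\le N\le n$. Let $v=A_0/B_0$ agree with $u$ modulo $t^N$, where $B_0$ is a polynomial of degree less than $n/10$ with $B_0(0)=1$, and $|A_0|\le C^n$ on a disc of fixed radius about $0$. Then $|u_N-v_N|\le C^nn^{N/4}$.*

*Proof.* Multiply $u$ and $v$ by $e^t$. This keeps $u_N-v_N$ and makes the Schur determinants $s_\pi=\det(u_{\pi_i-i+j})$ positive for all partitions $\pi$ of hook length at most $n$. Put $D_{a,b}=s_{(a^b)}$.

Take $b=\lfloor N/4\rfloor$ and $a=N-1-b$. Cramer's rule gives polynomials $A,B$ of degrees at most $a,b$ with
$$uB=A\pm\frac{D_{a+1,b+1}}{D_{a,b}}t^N+\cdots,\qquad B_i=(-1)^i\frac{s_{((a+1)^i,\,a^{b-i})}}{D_{a,b}}.$$
Pieri's rule gives $|B_i|\le u_1^i\le(2n)^i$.

The identity $D_{i,j}^2=D_{i+1,j}D_{i-1,j}+D_{i,j+1}D_{i,j-1}$ shows that $D_{i,j}$ is log-concave in each index. Also $D_{0,j}=D_{i,0}=1$, and $D_{i,j}\le e^{Cn^2}$ by (4.3). Hence
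$$D_{a+1,b+1}/D_{a,b}\le D_{a+1,b+1}^{1/(a+1)}D_{a,b+1}^{1/(b+1)}\le C^n.$$
Since $\deg AB_0<N$, the coefficient of $t^N$ in $A_0B=vBB_0$ is $v_N-u_N\pm D_{a+1,b+1}/D_{a,b}$. Cauchy's estimate finishes the proof. ∎

## 5. Proof of Theorem A

By Theorem B(i), it suffices to prove the following.

**Theorem 5.1.** *For $n$ large, every $V$ satisfying (4.1) is standard.*

Suppose that there are counterexamples with $n\to\infty$. We pass to subsequences freely. Put
$$k=\lceil n^{4/5}\rceil,\qquad n_1=n-k,\qquad\phi_j(x)=\binom{x+\lfloor j/2\rfloor}{j}.$$
For integers $R>0$ we have $|\phi_j|\le\binom{j+R}{j}$ on $|x|\le R$. By Stirling's formula, $\phi=\phi_{\lfloor n/2\rfloor}$ satisfies $|\phi|\le e^{-\eta n}$ on $|x|\le n/100$.

**Step 1. A short recurrence.** Consider the matrix with entries $\langle(x/R)^i\phi_j\rangle$ for $0\le i\le k$ and $0\le j\le n_1$, where $R=\lceil\sqrt n\rceil$. Its entries are at most $C^n$. By Lemma 4.4, it is the sum of a matrix of rank at most $C\sqrt n$ and one with entries at most $e^{C\sqrt n\log n}$. Estimating singular values, we find that its maximal minors are at most $e^{Cn^{3/2}}$.

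Replacing $(x/R)^i$ by $\binom xi$ multiplies these minors by $\prod R^i/i!\le e^{-k^2}$ and makes them integers. So they vanish. Hence some nonzero rational polynomial $Q$ of degree at most $k$ satisfies $\langle Q\psi\rangle=0$ for $\deg\psi\le n_1$.

Thus $\langle\cdot\rangle$ agrees in degrees at most $n_1$ with a functional $L$ on $\mathbb Q[x]/(Q)$. Take $Q$ monic and minimal for $L$, so that the form $L(\psi\psi')$ is nondegenerate. We call the roots of $Q$ *nodes*.

**Step 2. The nodes are simple algebraic integers.** Let $d=\deg\bigl(Q/\gcd(Q,\phi)\bigr)$. Then $\det\langle\phi x^{i+j}\rangle_{0\le i,j<d}$ is a nonzero integer. Lemma 4.4 with $R=n/100$ bounds it by $C^ne^{-\eta n(d-C)}$. So $d\le C$.

Write $Q=Q_1Q_2$, where $Q_2$ is the product of the $x-j$ over those simple nodes which are roots of $\phi$. Then $\deg Q_1\le C$. The form $L(Q_2\psi\psi')$ is nondegenerate modulo $Q_1$. In the monomial basis, the absolute value of its determinant is an integer $\Delta$ with
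$$1\le\Delta\le e^{Ck\log n}.$$
By Cramer's rule:

(5.2) *If $\psi$ is integer-valued and $\deg\psi\le n-3k$, then multiplication by $\Delta\psi$ on $\mathbb Q[x]/(Q_1)$ has an integer matrix in the monomial basis.*

Taking $\psi=x^{\lfloor n/2\rfloor}$ shows that the roots of $Q_1$ are algebraic integers. The entries of that matrix are at most $e^{o(n)}(Cn)^{n/2}$, so the roots have size at most $Cn$. Next choose a prime $p\le n/2$ not dividing $\Delta$, and take $\psi=(x^p-x)/p$. Then $Q_1$ divides $x^p-x$ modulo $p$, so it is squarefree. Therefore
$$L(\psi)=\sum_\mu m_\mu\psi(\mu),$$
with nonzero weights $m_\mu\in\mathbb Q(\mu)$ that are permuted by the Galois group. At most $C$ nodes are irrational, and distinct nodes are at least $n^{-C}$ apart.

Both $Q'(\mu)$ and $Q'(\mu)m_\mu=\langle Q/(x-\mu)\rangle$ are algebraic integers of bounded degree, with conjugates of size $e^{o(n)}$. Taking norms, we obtain:

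(5.3) *If $m_\mu$ is within $e^{-\eta n}$ of an integer of size at most $Cn$, then it equals that integer.*

Also, every irrational node $\mu$ has a conjugate of modulus greater than $n/100$. Otherwise the nonzero algebraic integer $\Delta\phi(\mu)$ would have norm less than $1$.

**Step 3. The weights.** Apply Lemma 4.4 with $R$ at least a large constant. Put $\Xi=x^{\lfloor n/2\rfloor}Q\prod(x-z_i)$, and test with
$$\psi(x)=\frac{1-\Xi(x)/\Xi(\lambda)}{\lambda-x}.$$
For $|\lambda|\ge2R$ this gives
$$\Bigl|\sum_\mu\frac{m_\mu}{\lambda-\mu}-\sum_i\frac{\pm1}{\lambda-z_i}-\int\frac{d\sigma(x)}{\lambda-x}\Bigr|\le Cn\Bigl(\frac R{|\lambda|}\Bigr)^{\lfloor n/2\rfloor}\prod_y\Bigl(1+\frac{2|\lambda|}{|\lambda-y|}\Bigr),$$
where $y$ runs over the nodes and the $z_i$. By $(*)$, the product is at most $(C|\lambda|/s)^{k+\ell}$ on a suitable circle with radius in $[s/2,s]$. So the right side is at most $e^{-\eta n}$ on such a circle in each of the following cases.

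- The centre is an irrational node $\mu$ with $|\mu|>n/100$, with $R=n/400$ and $s=n^{-C}$. Integrating and using (5.3), we see that $m_\mu$ is a bounded integer. All conjugates of $\mu$ then have the same weight.
- The centre is an integer node $j$ with $|j|\ge3R$, and $s=1/3$. Then $m_j$ is an integer. Up to the weights of irrational nodes, it is the signed number of $z_i$ inside the circle.
- The centre is $0$, $R$ is fixed, and $s=4R$. Integrating against Lagrange polynomials on the integers in $[-4R,4R]$ gives $m_j=O(n)$ for $|j|<2R$.

Hence there is a constant $R_0$ such that
$$m_\mu\in\mathbb Z\ \ (|\mu|\ge R_0),\qquad\sum_{|\mu|\ge R}|m_\mu|\le Cn/R\ \ (R\ge R_0),\qquad|m_\mu|\le Cn.\tag{5.4}$$
Now add $r$ to $m_0$, so that $\sum m_\mu=r$, and put $x_\mu=\mu+\delta$. Then $|m_0x_0|\le Cn$, and
$$v(t)=\prod(1+x_\mu t)^{m_\mu}\equiv u(t)\pmod{t^{n_1+1}}.$$
By (5.4), for $\rho\le1/2$ we have
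$$\Sigma(\rho):=\sum|m_\mu|\min(1,\rho|x_\mu|)\le Cn\rho\log(1/\rho).$$

**Step 4. Signs.** For a complex series $f$, let $\operatorname{var}f$ be the number of sign changes of $\operatorname{Re}(e^{i\omega}f_j)$, $0\le j\le n_1$, averaged over $\omega$. Consecutive nonzero terms contribute $|\arg(f_{j+1}/f_j)|/\pi$. Lemma 4.2 gives
$$\operatorname{var}(vf)\le\operatorname{var}f.\tag{5.5}$$
For small $\rho$, let $B$ be the product of the factors $(1+x_\mu t)^{-m_\mu}$ with $m_\mu<0$ and $\rho|x_\mu|\ge1/4$. Then $\deg B\le4\Sigma(\rho)$, and $A=vB$ is holomorphic on $|t|\le2\rho$. Let $M$ be the maximum of $|A|$ there. For $|t_0|=\rho$, the $j$-th coefficient of $A/(1-t/t_0)$ is
$$t_0^{-j}\bigl(A(t_0)+O(2^{-j}M)\bigr).\tag{5.6}$$

Let $m_\mu<0$, where $\mu$ is either a large integer or a node with $|\mu|\ge\eta n$. Take $t_0=-1/x_\mu$ and $\rho=|t_0|$. Estimating factor by factor, and using the separation of the nodes, we get
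$$\log\bigl(M/|A(t_0)|\bigr)\le C\,\Sigma(\rho)\log|x_\mu|+C\log n\le n/10.$$
Apply (5.5) to the polynomial $f=B/(1-t/t_0)$, using (5.6) for $j\ge n/3$. This gives
$$|\arg t_0|\le C\,\Sigma(\rho)/n+o(1).$$
The same argument applies to $1/v(-t)$. We conclude:

(5.7) *There is a constant $R_1$ such that $jm_j\ge0$ for all integers $|j|\ge R_1$. If a node satisfies $\mu/n\to a\ne0$, then $a$ is real and has the sign of $m_\mu$.*

**Step 5. The mass of the small nodes.** We may assume that $\delta\to\delta_\infty$, and that $m_jx_j/n\to\gamma_j$ for each integer $j$. By (5.7), $\gamma=\sum\gamma_j$ is defined in $(-\infty,\infty]$. We claim:

(5.8) *Either $\gamma>0$, or all $\gamma_j$ vanish.*

Suppose that $\gamma\le0$, so that $\sum|\gamma_j|<\infty$. By (5.4), at all but finitely many points of the upper half plane,
$$\frac1n\log|v(t)|\longrightarrow g(t)=\sum_j\gamma_j\,\frac{\log|1+(j+\delta_\infty)t|}{j+\delta_\infty}.$$
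A term with zero denominator is read as $\gamma_j\operatorname{Re}t$. The function $g$ is harmonic in the upper half plane and tends to $0$ at the origin.

Let $\epsilon=\pi/20$. We first show that for all small $\rho$ and $t_1=\rho e^{i\theta_1}$, $t_2=\rho e^{i\theta_2}$,
$$g(t_1)\ge g(t_2)\qquad\text{whenever }\epsilon\le\theta_1\le\theta_2-\epsilon\le\pi-2\epsilon.\tag{5.9}$$
Suppose that this fails. We may take $t_1,t_2$ general. Put
$$f=B\cdot\Bigl(\frac\zeta{1-t/t_1}+\frac1{1-t/t_2}\Bigr),\qquad\zeta=n\,|B(t_2)/B(t_1)|.$$
The first summand dominates $f_j$ for $j\ge\deg B$. So $\operatorname{var}f\le4\Sigma(\rho)+n\theta_1/\pi+o(n)$.

On the other hand, $|v(t_2)/v(t_1)|$ grows exponentially with $n$, while $\log\zeta$ and $\log(M/|A(t_2)|)$ are at most $C\Sigma(\rho)+o(n)$. By (5.6), for small $\rho$ the second summand dominates $(vf)_j$ for $j\ge\epsilon n/10$. So $\operatorname{var}(vf)\ge(1-\epsilon/10)n\theta_2/\pi-o(n)$. For small $\rho$ this contradicts (5.5), which proves (5.9).

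By (5.9), the harmonic function $D(t)=g(t)-g(-\bar t)$ is nonnegative near $0$ on the sector $\pi/20\le\arg t\le19\pi/40$. Suppose that $D\not\equiv0$. The minimum principle on the subsector $|\arg t-\pi/4|\le3\pi/16$ gives $D\ge\eta|t|^{8/3}$ near $0$ on the ray $\arg t=\pi/4$.

On this ray, however, every real $x\neq0$ satisfies
$$x^{-1}\log\Bigl|\frac{1+xt}{1-xt}\Bigr|\le2\operatorname{Re}t,$$
because $\tanh s\ge s/(1+s^2/2)$ for $s\ge0$. Use this for $|j|\ge R_1$, where $\gamma_j\ge0$, and Taylor's formula for the other $j$. We get $D\le2\gamma\operatorname{Re}t+O(|t|^3)$, a contradiction.

So $D\equiv0$. By (5.9), $g$ is then constant on small arcs centred at $0$. Being harmonic with limit $0$ at the origin, it vanishes identically. Inspecting its singularities shows that all $\gamma_j=0$. This proves (5.8).

Since $\sum m_\mu x_\mu=u_1\le n+1$, (5.7) also gives, for each fixed $R\ge R_1$,
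$$\sum_{|\mu|>R}|m_\mu x_\mu|\le\Bigl(1-\sum_{|j|\le R}\gamma_j+o(1)\Bigr)n.\tag{5.10}$$

**Step 6. All nodes are integers.** Let $\mu^{(1)},\dots,\mu^{(d)}$, $d\ge2$, be the conjugates of an irrational node. They have the same weight. By (5.7), (5.8) and (5.10), the limits $a_i=\lim\mu^{(i)}/n$ are real, of one sign, and satisfy $\sum|a_i|\le1$. Replacing $x$ by $-x$ if necessary, assume $a_i\ge0$.

By (5.2), every shifted binomial coefficient $\psi$ of degree at most $n-3k$ satisfies
$$\prod_i|\psi(\mu^{(i)})|\ge e^{-o(n)}.\tag{5.11}$$
If $y/N\to s\in\mathbb R$, Stirling's formula gives
$$\frac1N\log\Bigl|\binom yN\Bigr|\le s\log|s|+(1-s)\log|1-s|+o(1).$$
If all $a_i<1$, then $\psi=\binom{x+\lfloor\eta n\rfloor}{\lfloor(1-\eta)n\rfloor}$ violates (5.11) for small $\eta$. So we may assume $a_1=1$, and the other $a_i$ vanish. For $\psi=\phi_{n-3k}$, the product in (5.11) is at most $(3\sqrt3/2)^n2^{-(d-1)n}e^{o(n)}$. Hence $d=2$.

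The discriminant $D=(\mu^{(1)}-\mu^{(2)})^2$ is a nonsquare integer with $|D|\le Cn^2$. Let $\chi=\left(\frac{4D}{\cdot}\right)$ and $N=\lfloor n/2\rfloor$. If $\chi(p)=-1$, then every $\mu^{(1)}-i$ with $i\in\mathbb Z$ is prime to $p$. Applying (5.2) to $\binom xN$ gives $p^{\lfloor N/p\rfloor}\mid\Delta$. So
$$\sum_{p\le N,\ \chi(p)=-1}\frac1p\le\frac{C\log\Delta}{n}=O(n^{-1/10}).$$
At least $N/\log N$ positive integers up to $N$ are prime to $2D$. It follows that $\sum_{m\le N}\chi(m)\ge N/(2\log N)$.

Burgess [Bu] proved that such a sum is $O_\epsilon(N^{1/2}q^{3/16+\epsilon})$ for every nonprincipal character of any modulus $q$. With $q=4|D|$ this is $O(n^{0.9})$, a contradiction.

**Step 7. Conclusion.** All nodes are integers, and the weights with $|j|\ge R_0$ are integers. Testing with integer-valued polynomials of bounded degree shows that the remaining weights are integers too. So $\sum m_j[\mathcal O(j)]$ is a class of rank $r$ which agrees with $[V]$ on $\mathbb P^{n_1}$.

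Suppose that the two classes agree on $\mathbb P^{N-1}$, where $n_1<N\le n$. Testing with $\binom xN$ shows that their $N$-th power sums differ by a multiple of $N!$. Hence $(N-1)!$ divides $u_N-v_N$. By (5.4), Lemma 4.5 applies to the expression $v=A/B$ of Step 4, for a fixed small $\rho$. It gives
$$|u_N-v_N|\le C^nn^{N/4}<(N-1)!.$$
So $u_N=v_N$. By induction $[V]=\sum m_j[\mathcal O(j)]$ on $\mathbb P^n$, and we may apply Section 2, with $\nu\le k$.

Suppose first that $\gamma>0$. For a large fixed $R$, (5.4) and (5.10) give
$$|W|=\sum_{m_j\ne0}|j|\le R^2+R+(1-\eta)n+Cn/R+o(n)<n.$$
By Proposition 2.4, $V$ is standard.

Suppose instead that all $\gamma_j=0$. Then $\sum_{j\ne0,-1}|m_j|=o(n)$ by (5.4). If $\delta_\infty<1$, then also $m_{-1}=o(n)$. If $\delta_\infty=1$, then $m_0=o(n)$, so $m_{-1}=r+o(n)$, and $r\le n-c_1+o(n)$ by (4.1).

In both cases, wrong indices are bounded by (5.7), and so $\deg T^-\le n-c_1+o(n)$. The positive forms with a given $k$, or with a given $l$, have total multiplicity $o(n)$. By Lemma 2.3 there is no negative form, so $V$ is standard of type $0$.

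This contradiction proves Theorem 5.1 and Theorem A. ∎

## 6. Examples

*Proof of Corollary C.* From the expressions in Section 2 one computes
$$c_{n-1}(\Omega(2))=\lceil n/2\rceil,\qquad c_{n-1}(\Lambda^2\mathcal Q)=\frac1{n-1}\binom{2n-2}{n-2}.$$
All factors in (1.1) have nonnegative coefficients modulo $h^{n+1}$. So types $\pm$ have rank at least $n-1$, and the presence of any $b_j$ forces $c_n(V)>0$. If $r\le n-2$, then $V$ therefore has type $0$ with no $b_j$, and $\kappa=0$. Now apply (1.2). ∎

The bound $r\le n-2$ is sharp: dividing $\Lambda^2\mathcal Q$ by general sections gives Tango's bundle, which has rank $n-1$ and type $-$.

**The tangent bundle.** For $V=\mathcal Q$, (1.2) gives
$$h^{n+1}=q_2(\xi+h),\qquad q_1=\frac{\xi^{n+1}}{\xi+h}=e_V(\xi)-(-1)^nq_2.$$
With $q_1=q_2=e^{-tn}$ this is Proposition C of [QR]. In every type, the coefficient of $q_2\xi^{c_1}$ in $F$ is $-1$. So for standard bundles the leading coefficient in Theorem B(ii) of [QR] can be taken to be $1$ with no condition on the rank.

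**Type $-$ on $\mathbb P^4$.** For $V=\Lambda^2\mathcal Q$, (1.3) gives
$$F=h^5-q_2(\xi^3+h\xi^2+2h^2\xi-2h^3)+q_2^2(h-2\xi).$$
This is the example of [St], where $\mathbb P(V)$ is the blow-up of $\mathbb P^9$ along $G(2,5)$. The relation printed in the arXiv version of [St] has the opposite sign on the terms in $q_2^2$. Ours reduces at $\xi=0$ to $h(h^2+q_2)^2$, as expected for exceptional fibres $\mathbb P^2$.

**A nonstandard Fano bundle.** A twist of Sasakura's bundle on $\mathbb P^4$ is globally generated of rank $3$, with $c_1=4$ and $c_2=8$ [ACM]. Its projectivization is Fano. A standard bundle with $c_1=n=4$ and $c_4=0$ has the Chern classes of a sum of line bundles of nonnegative degrees, so it has $c_2\le6$. Thus the bundle is not standard, and $n_0\ge5$. We leave open the least value of $n_0$ and the list of exceptions below it.

## References

[ACM] C. Anghel, I. Coandă, N. Manolache, *Globally generated vector bundles on $\mathbb P^n$ with $c_1=4$*, arXiv:1305.3464.

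[AM] V. Ancona, M. Maggesi, *On the quantum cohomology of Fano bundles over projective spaces*, arXiv:math/0012046.

[APW] V. Ancona, T. Peternell, J. Wiśniewski, *Fano bundles and splitting theorems on projective spaces and quadrics*, Pacific J. Math. 163 (1994).

[AS] A. Astashkevich, V. Sadov, *Quantum cohomology of partial flag manifolds*, Comm. Math. Phys. 170 (1995).

[BG] S. Bloch, D. Gieseker, *The positivity of the Chern classes of an ample vector bundle*, Invent. Math. 12 (1971).

[Br] J. Brown, *Gromov–Witten invariants of toric fibrations*, Int. Math. Res. Not. (2014).

[Bu] D. A. Burgess, *On character sums and $L$-series II*, Proc. London Math. Soc. 13 (1963).

[CCIT] T. Coates, A. Corti, H. Iritani, H.-H. Tseng, *Computing genus-zero twisted Gromov–Witten invariants*, Duke Math. J. 147 (2009).

[CF] I. Ciocan-Fontanine, *On quantum cohomology rings of partial flag varieties*, Duke Math. J. 98 (1999).

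[CG] T. Coates, A. Givental, *Quantum Riemann–Roch, Lefschetz and Serre*, Ann. of Math. 165 (2007).

[Ed] A. Edrei, *On the generating functions of totally positive sequences II*, J. Analyse Math. 2 (1952).

[Fa] H. Fan, *Chern classes and Gromov–Witten theory of projective bundles*, arXiv:1705.07421.

[Gi] A. Givental, *A mirror theorem for toric complete intersections*, Progr. Math. 160 (1998).

[IK] H. Iritani, Y. Koto, *Quantum cohomology of projective bundles*, arXiv:2307.03696.

[Ir] H. Iritani, *Shift operators and toric mirror theorem*, Geom. Topol. 21 (2017).

[MMSW] P. Macias Marques, C. McDaniel, A. Seceleanu, J. Watanabe, *Higher Lorentzian polynomials, higher Hessians, and the Hodge–Riemann relations for graded oriented Artinian Gorenstein algebras in codimension two*, arXiv:2208.05653.

[Pi] A. Pinkus, *Totally Positive Matrices*, Cambridge University Press, 2010.

[QR] Z. Qin, Y. Ruan, *Quantum cohomology of projective bundles over $\mathbb P^n$*, Trans. Amer. Math. Soc. 350 (1998); arXiv:alg-geom/9510010.

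[ST] B. Siebert, G. Tian, *On quantum cohomology rings of Fano manifolds and a formula of Vafa and Intriligator*, arXiv:alg-geom/9403010.

[St] A. Strangeway, *A reconstruction theorem for quantum cohomology of Fano bundles on projective space*, arXiv:1302.5089.
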